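\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mean-field and Semiclassical Limit: a Short Proof]
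{A short proof of the mean-field and semiclassical limit from quantum $N$-body dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35Q31, 81V70; Secondary 35Q55, 76N10.}

\begin{abstract}
Chen, Shen and Zhang derived the Euler-Poisson equation with pressure from the dynamics of
$N$ bosons interacting through $N^{3\be}V(N^{\be}x)$, $\be\in(0,1)$, and the Coulomb potential.
We give a short self-contained proof of their theorem, with a smaller error term.
It uses neither the zero-energy scattering solution nor Serfaty's inequality.
The key step is to test the Hamiltonian against a truncated kinetic energy.
Together with Hardy's inequality, this gives all the two-body regularity that the limit requires.
\end{abstract}
\keywords{Quantum Many-body Dynamics, Euler-Poisson Equation, Modulated Energy, Truncated Energy Estimate.}
\maketitle
\tableofcontents

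\section{Introduction}

\subsection{Background and Problems}
A fluid consists of particles that obey a linear Schr\"odinger equation, yet its motion is
described by nonlinear equations for a density and a velocity. To pass from one description to the
other, the particle number $N$ must go to infinity while Planck's constant $\hbar$ goes to zero.
We consider this limit for bosons in $\R^3$. Thus $N\geq 2$, $0<\hbar\leq 1$, and the wave function
$\psi=\psi_{N,\hbar}(t,x_1,\dots,x_N)$ is symmetric in $x_1,\dots,x_N$ and solves
\begin{equation}\label{equ:N-body}
i\hbar\pa_t\psi=H_{N,\hbar}\psi,\qquad
H_{N,\hbar}=-\frac{\hbar^2}{2}\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{j<k}v(x_j-x_k),
\end{equation}
where the interaction is the sum of a $\delta$-type potential and a Coulomb potential:
\[
v=V_N+\ka V_c,\qquad V_N(x)=N^{3\be}V(N^\be x),\qquad V_c(x)=|x|^{-1}.
\]

For fixed $\hbar$ and $\ka=0$, Erd\H{o}s, Schlein and Yau \cite{ESY07,ESY10} obtained the cubic
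nonlinear Schr\"odinger equation from \eqref{equ:N-body}. In the joint limit with a pure Coulomb
interaction, Golse and Paul \cite{GP22} obtained the pressureless Euler-Poisson equation by means of
Serfaty's inequality \cite{Ser20}; see \cite{BP26,Ros21} for further developments of that approach.
The $\delta$-type potential produces a pressure, as shown by Chen, Shen, Wu and Zhang \cite{CSWZ}
under a double-exponential relation between $N$ and $\hbar$. Scalings with $\be\geq1$ are studied in
\cite{ChSZ24}, also without a polynomial relation.

The theorem that concerns us is due to Chen, Shen and Zhang \cite[Theorem 1.1]{CSZ}. It covers both
potentials at once, every $\be\in(0,1)$, and a polynomial relation between $N$ and $\hbar$. Their
proof, the only one we know of, has two substantial components.
\begin{enumerate}
\item Following \cite{ESY10}, the wave function is divided by the solution $1-w_{N,\hbar}$ of the
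zero-energy scattering equation. Pointwise bounds on $w_{N,\hbar}$, Calder\'on-Zygmund theory and an
expansion of $(H_{N,\hbar})^2$ in a weighted space give a two-body $H^1$ bound for the quotient.
The factor $1-w_{N,\hbar}$ is then carried through each error term.
\item The Coulomb terms are controlled by quoting Serfaty's inequality and the lower bound that
accompanies it.
\end{enumerate}

The purpose of this paper is to remove both components. Beyond elementary Fourier analysis and
Gronwall's lemma, we use only the Hardy and Sobolev inequalities
\begin{equation}\label{equ:hardy}
\n{|x|^{-1}f}_{L^2(\R^3)}\leq 2\n{\nabla f}_{L^2(\R^3)},\qquad
\n{f}_{L^6(\R^3)}\leq C\n{\nabla f}_{L^2(\R^3)},
\end{equation}
and Kato's theorem \cite{Kat51} that $H_{N,\hbar}$ is self-adjoint with domain $H^2(\R^{3N})$.

\subsection{Statement of the Main Theorem}
We suppress the indices $N,\hbar$ and write the quantum densities as
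\[
\rho_k=\int|\psi|^2\,dx_{k+1}\cdots dx_N\quad(k=1,2),\qquad
J=\hbar\int\im(\ol\psi\,\nabla_{x_1}\psi)\,dx_2\cdots dx_N.
\]
With $b_0=\int V$, the limiting Euler-Poisson equation reads
\begin{equation}\label{equ:euler}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_tu+(u\cdot\nabla)u+\nabla\Phi=0,\qquad \Phi=b_0\rho+\ka V_c*\rho.
\end{cases}
\end{equation}
As in \cite{CSZ}, we work on any interval $[0,T_0]$ on which its solution satisfies
\begin{equation}\label{equ:regularity}
\rho\in C([0,T_0];H^4(\R^3)),\quad u\in C([0,T_0];H^5(\R^3)),\quad \rho\geq0,\quad \int\rho\,dx=1.
\end{equation}
Put
\begin{equation}\label{equ:m}
c_N=\frac{N-1}{N},\qquad q=\rho-2\rho_1,\qquad m(x,y)=c_N\rho_2(x,y)+q(x)\rho(y).
\end{equation}
The modulated energy is $\cM=\cM_K+\cF_\delta+\ka\cF_c$, where
\begin{align*}
\cM_K&=\int|(-i\hbar\nabla_{x_1}-u(t,x_1))\psi|^2\,dx_1\cdots dx_N,\\
\cF_\delta&=c_N\iint V_N(x-y)\rho_2(x,y)\,dxdy+b_0\int q\rho\,dx,\\
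\cF_c&=\iint V_c(x-y)\,m(x,y)\,dxdy.
\end{align*}

\begin{theorem}\label{thm:main}
Let $\be\in(0,1)$ and $\ka\geq0$, and let $V\not\equiv0$ be nonnegative, even, smooth and compactly
supported. Suppose that:

$(a)$ $\psi$ solves \eqref{equ:N-body}, and $\psi(0)\in H^2(\R^{3N})$ is symmetric and normalized, with
\begin{equation}\label{equ:initial energy}
\n{(H_{N,\hbar}/N+1)\psi(0)}_{L^2}\leq E_0.
\end{equation}

$(b)$ $(\rho,u)$ solves \eqref{equ:euler} and satisfies \eqref{equ:regularity}.

\noindent Then, whenever
\begin{equation}\label{equ:epsilon}
\ve:=\hbar^{-2}\big(N^{\be-1}+N^{-\frac\be2}+N^{-\frac17}\big)\leq1,
\end{equation}
we have for all $t\in[0,T_0]$
\begin{equation}\label{equ:main}
\n{\rho_1(t)-\rho(t)}_{L^2(\R^3)}^2+\n{J(t)-(\rho u)(t)}_{L^1(\R^3)}^2
\leq C\big(\cM(0)+C_0\ve+\hbar^2\big).
\end{equation}
The constants $C,C_0$ depend only on $V,\ka,E_0,T_0$ and the norms of $(\rho,u)$ in
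\eqref{equ:regularity}.
\end{theorem}

Condition \eqref{equ:initial energy} is the hypothesis
$\lra{\psi(0),(H_{N,\hbar}/N+1)^2\psi(0)}\leq E_0^2$ of \cite[Theorem 1.1]{CSZ}. That theorem is
\eqref{equ:main} with $C_0\ve$ replaced by
\[
r(N,\hbar)=C\big(N^{\be-1}\hbar^{-6}+N^{-\frac\be3}\hbar^{-4}+N^{-\frac1{10}}\hbar^{-4}\big),
\]
under the restriction $r(N,\hbar)\to0$. Each term of $\ve$ is at most the corresponding term in the
parentheses, so Theorem \ref{thm:main} contains it.

\begin{remark}
Three conventions should be kept in mind when comparing the statements.
\begin{enumerate}
\item The assumption $V\not\equiv0$ is tacit in \cite{CSZ}, whose Section 5 draws the strong
convergence from the $\delta$-type term.
\item In \cite{CSZ}, $\cM_K$ is printed with $i\hbar\nabla-u$. The computation there uses the cross
term $-2\int u\cdot J$, which corresponds to the sign above.
\item In \cite{CSZ}, $\cF_c$ has coefficient $1$ in $\cM(0)$, and the proof is written for $\ka=1$.
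Our result covers that definition for all $\ka$ too. Indeed, each of $\cM_K,\cF_\delta,\cF_c$ is at
least $-C\ve$ by Proposition \ref{prop:functional}, so
$\cM\leq\max(1,\ka)(\cM_K+\cF_\delta+\cF_c)+C\ve$.
\end{enumerate}
\end{remark}

\subsection{Outline of the Proof}
We keep the modulated energy framework of \cite{CSZ,GP22}; the method goes back to \cite{Bre00}.
Section \ref{sec:evolution} rederives the formula for $d\cM/dt$ found in \cite{CSZ}. The potential
terms in that formula are then estimated in three steps.
\smallskip

\textbf{Step 1. Truncated energy estimate.}
Let $S_j=1-\frac{\hbar^2}2\Delta_{x_j}$. In Section \ref{sec:energy} we show that
\begin{equation}\label{equ:key outline}
\lra{\psi,\min(S_1,\Lambda)\,S_2\,\psi}\leq C,\qquad \Lambda=N^{2-\be}\hbar^2.
\end{equation}
Hence $\psi$ is the sum of a function with a two-body $H^1$ bound and a small remainder. This sum
takes the place of the factorization by $1-w_{N,\hbar}$.

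Bounds on $S_1S_2$ by the square of the Hamiltonian go back to \cite{EY01}; see also \cite{NRS16}.
The closest argument to ours is that of Lewin, Nam and Rougerie \cite[Lemma 5]{LNR17}, who test the
Hamiltonian against the full kinetic energy in two dimensions. In three dimensions, short-range
correlations are expected to make $\lra{\psi,S_1S_2\psi}$ unbounded for $\be>2/3$. What we add is
the truncation at $\Lambda$, which makes the test work for every $\be<1$.
\smallskip

\textbf{Step 2. The $\delta$-type potential.}
From \eqref{equ:key outline} we deduce that, near the diagonal, $\rho_2(x,y)$ is close in $L^1$ to a
function of $x$ alone. A short-range kernel is therefore seen only through its integral in $y$,
whatever its sign or profile. This lets us compare the $\delta$-type terms with the mean square $L^2$
distance $\cD$ between the mollified empirical measure and the mollified fluid density. Quantities
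like $\cD$ were used by Oelschl\"ager \cite{Oel91} for classical particles, and supply the positivity in
\cite[Section 4.3]{CSZ}.
\smallskip

\textbf{Step 3. The Coulomb potential.}
Serfaty's inequality bounds the Coulomb term in $d\cM/dt$ by $\cF_c$. When there is a pressure, it is
enough to bound it by $\cD$. This follows from Cauchy-Schwarz, since the kernel
$(u(x)-u(y))\cdot\nabla V_c(x-y)$ lies in $L^2(\R^6)$.
\smallskip

Steps 2 and 3 occupy Section \ref{sec:functional}, and Section \ref{sec:convergence} concludes with
Gronwall's lemma. Throughout, the constants in $\lesssim$ and $O(\cdot)$ have the dependence stated in
Theorem \ref{thm:main}. Norms without a subscript are $L^2$ norms, and inner products are antilinear
in the first argument.

\section{The Time Evolution of the Modulated Energy}\label{sec:evolution}
By Kato's theorem, $\psi\in C(\R;H^2)\cap C^1(\R;L^2)$, and
\begin{equation}\label{equ:second moment}
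\n{\psi(t)}=1,\qquad \n{(H_{N,\hbar}/N+1)\psi(t)}\leq E_0
\end{equation}
for all $t$. Write $v_{jk}=v(x_j-x_k)$. By symmetry,
\begin{equation}\label{equ:energy}
\hbar^2\n{\nabla_{x_1}\psi}^2+c_N\lra{\psi,v_{12}\psi}=\frac2N\lra{\psi,H_{N,\hbar}\psi}\leq 2E_0,
\end{equation}
and this quantity does not depend on $t$.

On the fluid side, \eqref{equ:euler}, \eqref{equ:regularity}, the embedding $H^2\subset L^\infty$ and
$\nabla V_c\in L^1+L^2$ give
\[
u\in C_tW^{3,\infty}\cap C_t^1W^{1,\infty},\qquad
\rho,\Phi\in C_tW^{1,\infty}\cap C_t^1L^\infty,\qquad \rho\in C^1_tL^1.
\]
Define the symmetric kernels
\[
K_\delta(x,y)=(u(x)-u(y))\cdot\nabla V_N(x-y),\qquad K_c(x,y)=(u(x)-u(y))\cdot\nabla V_c(x-y).
\]
In the rest of this section, $\pa_j$ is the derivative in the $j$-th component of $x_1$, and repeated
component indices are summed from $1$ to $3$. We begin with the balance laws for mass and momentum.

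\begin{lemma}\label{lem:balance}
Let $\tau_{jk}=\hbar^2\re\int\ol{\pa_j\psi}\,\pa_k\psi\,dx_2\cdots dx_N$. For real
$f\in C_tW^{1,\infty}\cap C^1_tL^\infty$,
\begin{align}
\frac d{dt}\int f\rho_1&=\int\pa_tf\,\rho_1+\int\nabla f\cdot J,\label{equ:mass}\\
\frac d{dt}\int u\cdot J&=\int\pa_tu\cdot J+\int\pa_ju^k\,\tau_{jk}
-\frac{\hbar^2}4\int\rho_1\Delta\dv u-\frac{c_N}2\iint(K_\delta+\ka K_c)\rho_2.\label{equ:momentum}
\end{align}
\end{lemma}
\begin{proof}
One integration by parts gives $2\re\lra{\pa_t\psi,f(x_1)\psi}=\int\nabla f\cdot J$, hence
\eqref{equ:mass}.

For \eqref{equ:momentum}, let $B=u(x_1)\cdot\nabla_{x_1}+\frac12\dv u(x_1)$. This operator is
antisymmetric on $H^1$, and $\int u\cdot J=\lra{\psi,-i\hbar B\psi}$. Therefore
\[
\frac d{dt}\int u\cdot J=\int\pa_tu\cdot J+2\re\lra{H_{N,\hbar}\psi,B\psi}.
\]
We must identify the last term with the last three terms of \eqref{equ:momentum}. By Hardy's
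inequality all of them are continuous in $\psi\in H^2$, so we may take $\psi\in C_c^\infty$. Since $B$
is antisymmetric and commutes with the derivatives in $x_2,\dots,x_N$, the kinetic energy contributes
\[
\hbar^2\re\lra{\pa_j\psi,[\pa_j,B]\psi}
=\hbar^2\re\big\langle\pa_j\psi,\ \pa_ju^k\,\pa_k\psi+\tfrac12(\pa_j\dv u)\psi\big\rangle
=\int\pa_ju^k\,\tau_{jk}-\frac{\hbar^2}4\int\rho_1\Delta\dv u.
\]
Since $2\re(\ol\psi B\psi)=\dv_{x_1}(u|\psi|^2)$, the potential energy contributes
\[
-c_N\iint u(x)\cdot\nabla v(x-y)\rho_2(x,y)\,dxdy.
\]
Symmetrizing in $x$ and $y$ gives the last term of \eqref{equ:momentum}.
\end{proof}

\begin{proposition}\label{prop:evolution}
Let $\Pi_j=-i\hbar\pa_j-u^j(x_1)$. Then
\begin{equation}\label{equ:evolution}
\frac{d\cM}{dt}=-2\re\lra{\Pi_j\psi,(\pa_ju^k)\Pi_k\psi}+\frac{\hbar^2}2\int\rho_1\Delta\dv u
+\wt\cF_\delta+\ka\wt\cF_c,
\end{equation}
where
\[
\wt\cF_\delta=c_N\iint K_\delta\,\rho_2-b_0\int q\rho\dv u,\qquad \wt\cF_c=\iint K_c\,m.
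\]
\end{proposition}
\begin{proof}
Expanding the square in $\cM_K$ gives
\[
\cM=\frac2N\lra{\psi,H_{N,\hbar}\psi}+\int(|u|^2\rho_1-2u\cdot J)+\int\Phi q.
\]
The first term is constant. By Lemma \ref{lem:balance} and \eqref{equ:euler},
\begin{align*}
\frac d{dt}\int(|u|^2\rho_1-2u\cdot J)
={}&-2\int\pa_ju^k\,(\tau_{jk}-u^jJ^k-u^kJ^j+u^ju^k\rho_1)+\frac{\hbar^2}2\int\rho_1\Delta\dv u\\
&+c_N\iint(K_\delta+\ka K_c)\rho_2+2\int\nabla\Phi\cdot(J-\rho_1u),\\
\frac d{dt}\int\Phi q={}&\int q\,\pa_t\Phi+\int\nabla\Phi\cdot(\rho u-2J).
\end{align*}
The first term on the right is the first term of \eqref{equ:evolution}. The terms containing $\Phi$
add up to $\int q\,(\pa_t+u\cdot\nabla)\Phi$, and the continuity equation gives
\[
(\pa_t+u\cdot\nabla)\Phi(x)=-b_0\rho(x)\dv u(x)+\ka\int K_c(x,y)\rho(y)\,dy.
\]
In view of \eqref{equ:m}, this proves \eqref{equ:evolution}.
\end{proof}

\section{\texorpdfstring{$(H_{N,\hbar})^2$}{Second Moment} Energy Estimate Using a Truncated Kinetic Energy}
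\label{sec:energy}
In this section and the next, the time is fixed. Consider the commuting Fourier multipliers
\[
S_j=1-\frac{\hbar^2}2\Delta_{x_j},\qquad A_j=\min(S_j,\Lambda),\qquad\text{where }\Lambda=N^{2-\be}\hbar^2.
\]
Note that $1-\Delta_{x_j}\leq2\hbar^{-2}S_j$. Since $V_N(x)\lesssim N^\be|x|^{-2}$ and
$V_c(x)\leq1+|x|^{-2}$, Hardy's inequality in $x_2$ gives the form bound
\begin{equation}\label{equ:form bound}
0\leq v_{12}\lesssim N^\be\hbar^{-2}S_2.
\end{equation}

\begin{lemma}\label{lem:truncated}
We have $\lra{\psi,A_1S_2\psi}\lesssim1$.
\end{lemma}
\begin{proof}
Set
\[
S=\frac1N\sum_jS_j,\qquad A=\frac1N\sum_jA_j,\qquad W=\frac1{N^2}\sum_{j<k}v_{jk},\qquad
Q=\lra{A\psi,S\psi},
\]
so that $H_{N,\hbar}/N+1=S+W$. The number $Q$ is finite because $A$ is bounded. The symbols satisfy
$0\leq A\leq S$ and $A_jS_j\geq0$, so by the symmetry of $\psi$,
\begin{equation}\label{equ:Q}
\n{A\psi}^2\leq Q,\qquad c_N\lra{\psi,A_1S_2\psi}\leq Q.
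\end{equation}
By \eqref{equ:second moment}, \eqref{equ:Q} and symmetry,
\[
Q=\re\lra{A\psi,(S+W)\psi}-\re\lra{A\psi,W\psi}\leq E_0Q^{1/2}-\re\lra{A_1\psi,W\psi}.
\]
If $2\leq j<k$, then $A_1$ and $v_{jk}$ are nonnegative and act on different variables, so
$\lra{A_1\psi,v_{jk}\psi}\geq0$. The $N-1$ pairs with $j=1$ contribute equally. Hence
\[
Q\leq E_0Q^{1/2}+\frac1N\n{v_{12}^{1/2}A_1\psi}\,\n{v_{12}^{1/2}\psi}.
\]
The last factor is $O(1)$ by \eqref{equ:energy}. By \eqref{equ:form bound},
$A_1^2\leq\Lambda A_1$ and \eqref{equ:Q},
\[
\n{v_{12}^{1/2}A_1\psi}^2\lesssim N^\be\hbar^{-2}\lra{\psi,A_1^2S_2\psi}
\lesssim N^\be\hbar^{-2}\Lambda\,Q=N^2Q.
\]
Thus $Q\lesssim Q^{1/2}$, that is, $Q\lesssim1$. The lemma follows from \eqref{equ:Q}.
\end{proof}

\begin{proposition}\label{prop:splitting}
There is a decomposition $\psi=\phi+\chi$ with
\[
\n{\lra{\nabla_{x_1}}\lra{\nabla_{x_2}}\phi}\lesssim\hbar^{-2},\qquad
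\n{\nabla_{x_2}\chi}\lesssim N^{\frac\be2-1}\hbar^{-2},
\]
where $\lra{\nabla}=(1-\Delta)^{1/2}$.
\end{proposition}
\begin{proof}
Take $\phi=\mathbf 1(S_1\leq\Lambda)\psi$ and $\chi=\mathbf 1(S_1>\Lambda)\psi$. Then
\[
\lra{\phi,S_1S_2\phi}+\Lambda\lra{\chi,S_2\chi}=\lra{\psi,A_1S_2\psi}\lesssim1,
\]
and both bounds follow from $1-\Delta_{x_j}\leq2\hbar^{-2}S_j$.
\end{proof}

\section{Functional Inequalities}\label{sec:functional}
Let $\ell=N^{-\min(\be,2/7)}$. By \eqref{equ:epsilon},
\begin{equation}\label{equ:scales}
N^{-\be}\leq\ell\leq1,\qquad \ell^{1/2}\hbar^{-2}\leq\ve,\qquad (N\ell^3)^{-1}\leq\ve.
\end{equation}
Let $g$ be the indicator function of $\{|x|\leq\ell\}$, divided by the volume of that ball. Write $\E$
for the expectation with respect to $|\psi|^2dx_1\cdots dx_N$, and set
\[
\mu=\frac1N\sum_{j=1}^N\delta_{x_j},\qquad \nu=g*(\mu-\rho),\qquad
D(z)=\E\big[\nu(z)^2\big],\qquad \cD=\int D\,dz=\E\n{\nu}^2.
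\]
The nonnegative quantity $\cD$ links the potential parts of $\cM$ to those of $d\cM/dt$.

\begin{proposition}\label{prop:functional}
We have
\begin{align}
\cF_\delta&=b_0\cD+O(\ve),& |\wt\cF_\delta|&\lesssim\cD+\ve,\label{equ:functional delta}\\
\cF_c&\geq-C\ve,& |\wt\cF_c|&\lesssim\cD+\ve.\label{equ:functional coulomb}
\end{align}
\end{proposition}

After a lemma on $\rho_2$ in Section \ref{sec:diagonal}, we prove \eqref{equ:functional delta} in
Section \ref{sec:delta} and \eqref{equ:functional coulomb} in Section \ref{sec:coulomb}. Both proofs
use the following identity. For a bounded Borel function $h$ with $h(x,y)=h(y,x)$, expanding the
product and separating the $N$ diagonal terms of $\mu\otimes\mu$ gives
\begin{equation}\label{equ:empirical}
\E\iint h\,d(\mu-\rho)^{\otimes2}=\iint h\,m\,dxdy+\frac1N\int h(x,x)\rho_1(x)\,dx.
\end{equation}

\subsection{The Two-Body Density Near the Diagonal}\label{sec:diagonal}
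Fix $R\geq2$ such that $V$ is supported in $\{|x|\leq R\}$.

\begin{lemma}\label{lem:diagonal}
There is a function $\sigma$ on $\R^3$ with $\n{\sigma}_{L^1}\lesssim1$ such that
\begin{equation}\label{equ:diagonal}
a^{-3}\iint_{|x-y|\leq a}|\rho_2(x,y)-\sigma(x)|\,dxdy\lesssim\ve
\qquad\text{for all }a\in[N^{-\be},R\ell].
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi=\phi+\chi$ be as in Proposition \ref{prop:splitting}, and write $Z=(x_3,\dots,x_N)$. Let
$\Gamma=\Gamma(x_1,Z)$ be the trace of $\phi$ on $\{x_2=x_1\}$ given by Lemma \ref{lem:trace}. Put
$\Omega_a=\{|x_1-x_2|\leq a\}\subset\R^{3N}$. By Lemma \ref{lem:trace} and Hardy's inequality,
\[
a^{-3}\int_{\Omega_a}|\phi-\Gamma|^2\lesssim a\hbar^{-4},\qquad
a^{-3}\int_{\Omega_a}|\chi|^2\leq a^{-1}\int\frac{|\chi|^2}{|x_1-x_2|^2}\lesssim a^{-1}N^{\be-2}\hbar^{-4}.
\]
For $a$ in the stated range, it follows that
\begin{equation}\label{equ:psi near diagonal}
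a^{-3}\int_{\Omega_a}|\psi-\Gamma|^2\lesssim(\ell+N^{2\be-2})\hbar^{-4}\lesssim\ve^2.
\end{equation}
Using this with $a=RN^{-\be}$, together with \eqref{equ:energy}, we find
\[
b_0\n{\Gamma}^2=\int V_N(x_1-x_2)|\Gamma|^2
\leq2\int V_N(x_1-x_2)\big(|\psi|^2+|\psi-\Gamma|^2\big)\lesssim1.
\]
Since $b_0>0$, the function $\sigma(x)=\int|\Gamma(x,Z)|^2dZ$ satisfies $\n{\sigma}_{L^1}\lesssim1$.
Finally,
\[
\big||\psi|^2-|\Gamma|^2\big|\leq|\psi-\Gamma|^2+2|\Gamma||\psi-\Gamma|.
\]
By \eqref{equ:psi near diagonal} and Cauchy-Schwarz, the left side of \eqref{equ:diagonal} is
therefore $\lesssim\ve^2+\ve\n{\Gamma}\lesssim\ve$.
\end{proof}

\subsection{The \texorpdfstring{$\delta$}{Delta}-Type Potential Part}\label{sec:delta}
\begin{proof}[\textbf{Proof of \eqref{equ:functional delta}}]
Let $\theta=c_N\sigma+q\rho$, so that $\n{\theta}_{L^1}\lesssim1$. We first express $\cF_\delta$ and
$\wt\cF_\delta$ through $\theta$, and then replace $\theta$ by $D$.

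We have $\int V_N(x-y)\,dy=b_0$ and $\int K_\delta(x,y)\,dy=-(V_N*\dv u)(x)$. Hence
\begin{align*}
\cF_\delta-b_0\int\theta&=c_N\iint V_N(x-y)\big(\rho_2(x,y)-\sigma(x)\big),\\
\wt\cF_\delta+b_0\int\theta\dv u&=c_N\iint K_\delta(x,y)\big(\rho_2(x,y)-\sigma(x)\big)
+c_N\int\sigma\,(b_0\dv u-V_N*\dv u).
\end{align*}
Both $V_N(x-y)$ and $K_\delta(x,y)$ vanish for $|x-y|>RN^{-\be}$, and both are $O(N^{3\be})$ because
$u$ is Lipschitz. So the double integrals are $O(\ve)$ by Lemma \ref{lem:diagonal}. The last integral is
$O(N^{-\be})$ because $\dv u$ is Lipschitz. Thus
\begin{equation}\label{equ:theta}
\cF_\delta=b_0\int\theta+O(\ve),\qquad \wt\cF_\delta=-b_0\int\theta\dv u+O(\ve).
\end{equation}

Next, \eqref{equ:empirical} with $h(x,y)=g(z-x)g(z-y)$ gives
\[
D(z)-(g*\theta)(z)=\iint g(z-x)g(z-y)\big(m(x,y)-\theta(x)\big)\,dxdy+\frac1N(g^2*\rho_1)(z),
\]
where
\[
m(x,y)-\theta(x)=c_N\big(\rho_2(x,y)-\sigma(x)\big)+q(x)\big(\rho(y)-\rho(x)\big).
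\]
Take absolute values and integrate in $z$. The resulting weight $(g*g)(x-y)$ is $O(\ell^{-3})$ and
vanishes for $|x-y|>2\ell$. Lemma \ref{lem:diagonal} with $a=2\ell$, the bound $\n{q}_{L^1}\leq3$ and
\eqref{equ:scales} yield
\[
\n{D-g*\theta}_{L^1}\lesssim\ve+\ell\n{\nabla\rho}_{L^\infty}+(N\ell^3)^{-1}\lesssim\ve.
\]
For $F\in W^{1,\infty}$ we have $\n{g*F-F}_{L^\infty}\leq\ell\n{\nabla F}_{L^\infty}$, and so
\[
\Big|\int F\,(D-\theta)\Big|\leq\Big|\int F\,(D-g*\theta)\Big|+\Big|\int(g*F-F)\,\theta\Big|
\lesssim\ve\n{F}_{W^{1,\infty}}.
\]
Taking $F=1$ and $F=\dv u$ turns \eqref{equ:theta} into
\[
\cF_\delta=b_0\cD+O(\ve),\qquad\wt\cF_\delta=-b_0\int D\dv u+O(\ve).
\]
Since $D\geq0$, this proves \eqref{equ:functional delta}.
\end{proof}

\subsection{The Coulomb Potential Part}\label{sec:coulomb}
\begin{proof}[\textbf{Proof of \eqref{equ:functional coulomb}}]
Let $K(x,y)$ be either $V_c(x-y)$ or $K_c(x,y)$. In both cases $K$ is symmetric,
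$|K|\lesssim|x-y|^{-1}$ and $|\nabla K|\lesssim|x-y|^{-2}$. Its mollification $h=K*(g\otimes g)$ satisfies
\[
|h|\lesssim\n{g*V_c}_{L^\infty}\lesssim\ell^{-1},\qquad |K-h|\lesssim\ell\,|x-y|^{-2}.
\]
The second bound follows from the mean value theorem if $|x-y|\geq4\ell$, and from the separate bounds
on $K$ and $h$ otherwise. By Hardy's inequality and \eqref{equ:energy},
\[
\iint\frac{|m(x,y)|}{|x-y|^2}\,dxdy\leq4\n{\nabla_{x_1}\psi}^2+3\n{|x|^{-2}*\rho}_{L^\infty}\lesssim\hbar^{-2},
\]
where we also used $\rho\in L^1\cap L^\infty$. Therefore \eqref{equ:empirical} and \eqref{equ:scales} give
\begin{equation}\label{equ:coulomb mollified}
\Big|\iint K\,m-\E\iint K(x,y)\nu(x)\nu(y)\,dxdy\Big|\lesssim\ell\hbar^{-2}+(N\ell)^{-1}\lesssim\ve.
\end{equation}

For $K=V_c(x-y)$, the expectation in \eqref{equ:coulomb mollified} is nonnegative because
$\widehat{V_c}\geq0$. Hence $\cF_c\geq-C\ve$. For $K=K_c$, its absolute value is at most
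$\n{K_c}_{L^2(\R^6)}\cD$ by Cauchy-Schwarz, and
\[
\n{K_c}_{L^2(\R^6)}^2\leq\int\frac{\n{u(\cdot+z)-u}^2}{|z|^4}\,dz
\leq\n{u}_{H^1}^2\int_{\R^3}\frac{\min(|z|^2,4)}{|z|^4}\,dz\lesssim1.
\]
Hence $|\wt\cF_c|\lesssim\cD+\ve$, and Proposition \ref{prop:functional} is proved.
\end{proof}

\section{Quantitative Strong Convergence of Quantum Densities}\label{sec:convergence}
We first close the estimate for the modulated energy, and then remove the mollifier.

\begin{proposition}\label{prop:gronwall}
There is a constant $C_0$ such that, for $t\in[0,T_0]$,
\[
\cM_K(t)+\cD(t)+\ve\lesssim\cM(0)+C_0\ve+\hbar^2.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:functional}, we can choose $C_0$ so that
\[
\cM^+:=\cM+C_0\ve\geq\cM_K+b_0\cD+\ve.
\]
Since $b_0>0$, Propositions \ref{prop:evolution} and \ref{prop:functional} give
\[
\frac{d\cM^+}{dt}\lesssim\cM_K+\hbar^2+\cD+\ve\lesssim\cM^++\hbar^2.
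\]
Gronwall's lemma yields $\cM^+(t)\lesssim\cM^+(0)+\hbar^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:gronwall}, it suffices to bound the left side of \eqref{equ:main} by a
multiple of $\cM_K+\cD+\ve$.
\smallskip

\noindent\textbf{The mass density.}
Since $\E\nu=g*(\rho_1-\rho)$, Jensen's inequality gives $\n{g*(\rho_1-\rho)}^2\leq\cD$. By the
Minkowski, H\"older and Sobolev inequalities and \eqref{equ:energy},
\[
\n{\rho_1}_{L^3}+\n{\nabla\rho_1}_{L^{3/2}}
\leq\int\n{\psi}_{L^6_{x_1}}\Big(\n{\psi}_{L^6_{x_1}}+2\n{\nabla_{x_1}\psi}_{L^2_{x_1}}\Big)dx_2\cdots dx_N
\lesssim\hbar^{-2}.
\]
Using $\n{f-g*f}_{L^p}\leq\ell\n{\nabla f}_{L^p}$, we obtain $\n{\rho-g*\rho}\lesssim\ell\leq\ve$ and
\[
\n{\rho_1-g*\rho_1}^2\leq\n{\rho_1-g*\rho_1}_{L^{3/2}}\,\n{\rho_1-g*\rho_1}_{L^3}
\lesssim\ell\hbar^{-4}\leq\ve^2.
\]
By the triangle inequality,
\begin{equation}\label{equ:density}
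\n{\rho_1-\rho}^2\lesssim\cD+\ve.
\end{equation}

\noindent\textbf{The momentum density.}
We have
\[
J-\rho u=\re\int\ol\psi\,(-i\hbar\nabla_{x_1}-u)\psi\,dx_2\cdots dx_N+(\rho_1-\rho)u.
\]
By Cauchy-Schwarz, $\n{J-\rho u}_{L^1}\leq\cM_K^{1/2}+\n{u}\,\n{\rho_1-\rho}$. Squaring and using
\eqref{equ:density} finishes the proof.
\end{proof}

\appendix
\section{A Sobolev Type Estimate}
The following trace estimate is a variant of the Poincar\'e type inequalities used in the hierarchy
method; compare \cite{ESY07} and \cite[Lemma A.3]{CSZ}. The Fourier argument is the standard one.

\begin{lemma}\label{lem:trace}
Let $\phi\in L^2(\R^{3N})$ and $L:=\n{\lra{\nabla_{x_1}}\lra{\nabla_{x_2}}\phi}<\infty$. Then there is
$\Gamma\in L^2(\R^{3(N-1)})$ such that, for all $a>0$,
\begin{equation}\label{equ:trace}
a^{-3}\int_{|x_1-x_2|\leq a}|\phi(x_1,x_2,Z)-\Gamma(x_1,Z)|^2\,dx_1dx_2dZ\leq CaL^2,
\end{equation}
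with an absolute constant $C$.
\end{lemma}
\begin{proof}
First let $\phi$ be a Schwartz function, and put $\Gamma_z(x,Z)=\phi(x,x+z,Z)$. Taking Fourier
transforms in the variables other than $Z$, we have
\[
\widehat{\Gamma_z}(\xi,Z)=(2\pi)^{-3/2}\int e^{ip\cdot z}\,\widehat\phi(\xi-p,p,Z)\,dp.
\]
By Cauchy-Schwarz in $p$ and Plancherel's theorem,
\[
\n{\Gamma_0}^2\leq L^2\sup_\xi\int\frac{dp}{\lra{\xi-p}^2\lra{p}^2},\qquad
\n{\Gamma_z-\Gamma_0}^2\leq L^2\sup_\xi\int\frac{\min(|z|^2,4|p|^{-2})}{|\xi-p|^2}\,dp.
\]
The first integral is at most $\int\lra{p}^{-4}dp<\infty$. In the second, the region
$|\xi-p|\leq|z|^{-1}$ contributes at most $4\pi|z|$. On its complement, the functions
$\min(|z|^2,4|p|^{-2})$ and $|\xi-p|^{-2}$ both have $L^2$ norm at most $C|z|^{1/2}$. Hence
\[
\n{\Gamma_0}\leq CL,\qquad\n{\Gamma_z-\Gamma_0}^2\leq C|z|L^2.
\]
Integrating the second bound over $|z|\leq a$ gives \eqref{equ:trace} with $\Gamma=\Gamma_0$. By the
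first bound, the map $\phi\mapsto\Gamma_0$ extends continuously to all $\phi$ with $L<\infty$, and
\eqref{equ:trace} follows by density.
\end{proof}

\end{document}
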